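\documentclass[11pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
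\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\nullspace}{nullspace}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Capacity Region of Generic Distributed Linear\\Computation: Arbitrary Dimensions and Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\allowdisplaybreaks
\emergencystretch=3em

\begin{abstract}
$K$ users hold linear functions of the same finite-field data, and each sends one message so that a server can evaluate a further linear function. Sun recently found the large-field limit $C$ of the minimum sum-rate when the coefficients are random and the observations and the demand all have the same dimension. We determine the entire capacity region for arbitrary dimensions. The region is obtained from the one-shot linear schemes by allowing the number of relations they use to be correct only on average. The users' subspaces in the relation space may be arbitrary; only the demand's subspace has to be generic. An exponential strong converse holds over every field, and zero-error codes of block length one approach every point of the region. In the symmetric setting we also determine the order of the gap between $C$ and the capacity $C_q$ over $\Fq$, for $q=p^n$ with $p$ fixed. With probability tending to one, either $C_q=C$ exactly or $C_q-C=\Theta(n^{-1/\chi})$, where $\chi$ is the number of free parameters of the users' subspaces, and we identify the case for every choice of dimensions. The lower bound covers nonlinear codes of any block length. It rests on a stability theorem for the finite-field Brascamp--Lieb inequality.
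\end{abstract}

\section{Introduction}\label{sec:intro}
When several users observe overlapping linear functions of common data, how can they share the cost of delivering another linear function to a server? Sun~\cite{FourLine} solved the two-user problem and showed that, with three users, the answer depends on the arithmetic of the coefficients. In~\cite{Sun}, Sun removed this dependence by drawing the coefficients at random from $\Fq$ and letting $q\to\infty$. The main theorem there gives the limit $C$ of the minimum sum-rate $C_q$, provided that all observations and the demand have one common dimension.

We strengthen that theorem in two directions. We replace the symmetric sum-rate by the whole rate region for arbitrary dimensions, under a weaker genericity assumption. In the symmetric setting itself, we find the exact order of $C_q-C$ in every fixed characteristic.

As in~\cite{Sun}, we work with the equations $\sum_k\A_k\bz_k=\B\by$ that relate the observations $\bz_k$ to the $\nu_0$-dimensional demand $\by$. They suggest a one-shot linear scheme. Choose a matrix $\T$ of rank $\nu_0$ with $\T\B$ invertible, and let user $k$ describe $\T\A_k\bz_k$, at rate $\rank(\T\A_k)$. The server adds these vectors and obtains $\T\B\by$.

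\emph{Three users as a warm-up.} Let the data have dimension two, with three scalar observations and a scalar demand. Then $\A_1,\A_2,\A_3$ span three lines in a plane. A matrix $\T$ of rank one annihilates at most one of them, so the best one-shot rates are $(0,1,1)$ and its permutations. The choices $\T=\mathbf 0$ and $\T=\mathbf I_2$ have rank one \emph{on average}, and their average cost is $(1/2,1/2,1/2)$. Time sharing between them does not compute the demand, because half of the instances receive nothing. Nevertheless, this point is generically achievable~\cite{FourLine,ConTamo}. We show that such averaging is always possible, and that no code does better.

\subsection{Arbitrary dimensions: a polyhedral region}
The generic capacity region consists of the tuples $\bR=(R_1,\ldots,R_K)$ for which some \emph{random} matrix $\T$ satisfies
\begin{equation}\label{eq:intro}
\E\rank(\T)\ge\nu_0,\qquad \E\rank(\T\A_k)\le R_k\quad\text{for every }k.
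\end{equation}
In particular, the sum-capacity is the value at $\nu_0$ of the lower convex envelope of $r\mapsto\min\{\sum_k\rank(\T\A_k):\rank(\T)=r\}$.

For example, let three users observe $3$, $2$, and $1$ dimensions of $4$-dimensional data, and let $\nu_0=2$. There are four relations, and the minimum costs for $r=0,\ldots,4$ are $0,1,3,4,6$. The sum-capacity is therefore $5/2$. The envelope has three slopes here, whereas the symmetric problem has at most two~\cite{Sun}.

\subsection{Finite fields: no gap or a power law}
Let all observations and the demand have dimension $\nu$, let the data have dimension $\mu$, and put
\begin{equation}\label{eq:chi}
\chi=\bigl((K+1)\nu-\mu\bigr)(\mu-\nu)-K\nu^2+1.
\end{equation}
The linear pieces of the capacity curve in~\cite{Sun} correspond to $\chi\le0$, and its curved part to $\chi\ge2$. Fix $p$ and let $q=p^n$ grow. On the linear pieces, $C_q$ equals $C$ with probability tending to one. On the curved part, $C_q-C$ has order $n^{-1/\chi}$. Coming within $\epsilon$ of $C$ thus requires field symbols of $\Theta(\epsilon^{-\chi})$ bits, however many instances are coded together. For $(K,\mu,\nu)=(5,3,1)$ the gap has order $n^{-1/2}$. For $(5,6,2)$, which is the same point of the normalized curve, it has order $n^{-1/5}$.

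\subsection{Converse and connections}
\emph{Converse.} The outer bound is a weighted form of the entropy argument in~\cite{Sun}, which uses a discrete Brascamp--Lieb inequality~\cite{Christ,LauNair}. Applying it to the correctly decoded inputs, a device from~\cite{GuEffros}, gives the strong converse. The lower bound on $C_q-C$ needs a new ingredient: we show that a distribution that nearly attains equality is close to a mixture of $\Fq$-linear ones (Lemma~\ref{lem:stability}). The proof uses the weight filtration of a modular lattice~\cite{HKKP}, the polynomial Freiman--Ruzsa theorem~\cite{GGMT1,GGMT2}, and the linear form of Petridis's growth argument~\cite{Petridis,Lecouvey}.

\emph{Connections.} Our codes extend the set alignment of~\cite{Sun}, whose monomial alphabets go back to~\cite{CJ,Motahari}. That scheme treats the summands of a direct decomposition one after the other and needs random user channels. Ours superposes arbitrary subconfigurations and needs neither property. Their dimension vectors generate a Harder--Narasimhan polytope~\cite{BKT}, and in the generic case they are known from~\cite{Schofield,CB}.

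The extension degree $n$ plays the role of channel diversity in wireless alignment. For linear schemes on the interference channel, the loss due to finite diversity is known for three users~\cite{BreslerTse}. For more users, Li and \"Ozg\"ur~\cite{LiOzgur} bounded it through almost invariant subspaces, with an exponent that does not match the achievable one. In the present model the two exponents agree.

\section{Problem Statement}\label{sec:model}
\subsection{Codes and capacity region}
Fix $\mathbf H_k\in\Fq^{\nu_k\times\mu}$ for $k\in[K]$, and $\mathbf D\in\Fq^{\nu_0\times\mu}$. We assume that $\mathbf D$ has rank $\nu_0\ge1$ and that the $\mathbf H_k$ together have rank $\mu$. A block of $L$ instances is a uniform matrix $\bw\in\Fq^{\mu\times L}$, with one column per instance. User $k$ sends a function $X_k$ of $\bz_k=\mathbf H_k\bw$ that takes at most $q^{LR_k}$ values. The server estimates $\by=\mathbf D\bw$ by a function of $X=(X_1,\ldots,X_K)$. Entropies use base $q$.

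The \emph{capacity region} $\mathcal C_q$ is the closure of the set of tuples $\bR$ for which the error probability can be made to vanish as $L\to\infty$. Its minimum sum-rate is $C_q$. A code over $\F_{q^e}$ for the same matrices is a code over $\Fq$ with $e$ times the block length and the same rates. We may therefore construct codes over any finite extension.

\subsection{Relation equations and generic coefficients}
Put $\nu_\Sigma=\sum_{k=1}^K\nu_k$, $\rho=\nu_\Sigma-\mu$, and $\kappa=\rho+\nu_0$. A basis of the linear relations among the rows of $\mathbf H_1,\ldots,\mathbf H_K,\mathbf D$ gives
\begin{equation}\label{eq:relations}
\sum_{k=1}^K\A_k\bz_k=\B\by,\qquad \A_k\in\Fq^{\kappa\times\nu_k},\quad\B\in\Fq^{\kappa\times\nu_0},
\end{equation}
and the solutions of~\eqref{eq:relations} correspond one-to-one to the data. The two rank assumptions say that $\A=[\A_1\ \cdots\ \A_K]$ has rank $\kappa$ and that $\B$ has rank $\nu_0$. Every such pair occurs.

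In the \emph{generic model}, $(\mathbf H_1,\ldots,\mathbf H_K,\mathbf D)$ is uniform subject to the rank assumptions. The solution space of~\eqref{eq:relations} is then uniform among the possible ones. With a uniformly chosen basis of relations, $\A$ and $\B$ are thus independent and uniform among matrices of full rank. Conditioning on full rank changes probabilities by $O(1/q)$, and we do not mention it again.

Implied constants depend only on $K$ and the dimensions. In Theorem~\ref{thm:gap}, Lemma~\ref{lem:stability}, and their proofs, they may also depend on $p$.

\section{Main results}\label{sec:results}
For $\bR\ge\boldsymbol0$, define
\[
\Gamma_{\A}(\bR)=\max\bigl\{\E\rank(\T):\E\rank(\T\A_k)\le R_k\text{ for all }k\bigr\},
\]
where the maximum is over all distributions of $\T\in\Fq^{\kappa\times\kappa}$. Let $\cR(\A)=\{\bR\ge\boldsymbol0:\Gamma_{\A}(\bR)\ge\nu_0\}$, the polyhedron described by~\eqref{eq:intro}.

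\begin{theorem}[Capacity region for arbitrary user channels]\label{thm:main}
Fix $K$ and the dimensions. There is $c>0$ such that the following hold for every prime power $q$ and every $\A$ of rank $\kappa$.
\begin{enumerate}
\item For every $\B$, a code with block length $L$ and rates $\bR$ decodes correctly with probability at most $q^{-L(\nu_0-\Gamma_{\A}(\bR))}$. In particular, $\mathcal C_q\subseteq\cR(\A)$.
\item For all but a fraction $O(q^{-1/2})$ of the matrices $\B$, every $\bR\in\cR(\A)$ has a zero-error code with $L=1$ and rates $R_k+O((\ln q)^{-c})$.
\item Suppose that $\A$ has entries in a subfield $\F_0$, and that $\col(\B)$ meets the $\Fq$-span of any $\rho$ vectors of $\F_0^\kappa$ only in zero. Then $\mathcal C_q=\cR(\A)$.
\end{enumerate}
\end{theorem}

Part~3 contains the four-line instances of~\cite{FourLine} with cross-ratio outside $\Fp$. Its hypothesis is Gabidulin's criterion for maximum rank distance~\cite{Gabidulin}.

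\begin{example}[Scalar observations]
Let $\nu_1=\cdots=\nu_K=1$, with $\A$ and $\nu_0$ arbitrary. Then
\[
\Gamma_{\A}(\bR)=\min_I\sum_{k\in I}\min\{R_k,1\},
\]
where $I$ ranges over the sets of columns of $\A$ that form a basis. The upper bound follows from $\rank(\T)\le\sum_{k\in I}\rank(\T\A_k)$. For equality, draw $t$ uniformly from $[0,1]$, and let $\nullspace(\T)$ be spanned by the columns with $R_k<t$. If $I$ is chosen greedily in increasing order of $R_k$, then $\rank(\T)=|\{k\in I:R_k\ge t\}|$.
\end{example}

In the generic model, the region can be computed from the dimensions alone. For integer vectors indexed by $0,\ldots,K$, put
\[
\langle\bd,\be\rangle=\sum_{k=0}^Kd_ke_k-e_0\sum_{k=1}^Kd_k.
\]
For $\boldsymbol0\le\bd\le\ba$, define the relation $\bd\hookrightarrow\ba$ recursively. It holds if $\bd=\ba$. If $\bd\ne\ba$, it holds exactly when $\langle\be,\ba-\bd\rangle\ge0$ for all $\be\hookrightarrow\bd$.

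\begin{theorem}[Generic capacity region]\label{thm:generic}
Let $1\le\nu_0\le\mu\le\nu_\Sigma$, let $\mathsf P=\conv\{\bd:\bd\hookrightarrow(\kappa,\nu_1,\ldots,\nu_K)\}$, and let
\[
\boxed{\cR=\bigl\{\bR:\text{some }\bx\in\mathsf P\text{ has }x_0\le\rho\text{ and }R_k\ge\nu_k-x_k\text{ for all }k\in[K]\bigr\}.}
\]
In the generic model, with probability $1-O(q^{-1/2})$ uniformly in the characteristic,
\[
\cR+O((\ln q)^{-c})\,(1,\ldots,1)\ \subseteq\ \mathcal C_q\ \subseteq\ \cR.
\]
\end{theorem}

Thus $C_q$ converges in probability to the minimum sum-rate $C$ of $\cR$. When $\nu_0=\cdots=\nu_K=\nu$, this is the number evaluated in~\cite[Thm.~1]{Sun}; in particular, $C=K\nu^2/\kappa$ if $\chi\ge1$.

\begin{theorem}[Order of the finite-field gap]\label{thm:gap}
Consider the generic model with $K\ge3$ and $\nu_0=\cdots=\nu_K=\nu$, and define $\chi$ by~\eqref{eq:chi}. Fix a prime $p$ and let $q=p^n$. The following hold with probability tending to one as $n\to\infty$.
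\begin{enumerate}
\item If $\chi\le0$, or if $\chi=1$ and $\nu\ge2$, then $C_q=C$.
\item If $\chi\ge2$, or if $\chi=\nu=1$, then
\[
\boxed{c_1n^{-1/\chi}\le C_q-C\le c_2n^{-1/\chi},}
\]
where $c_1,c_2>0$ depend only on $(K,\mu,\nu,p)$.
\end{enumerate}
\end{theorem}

The value $\chi=1$ occurs only for $K=4$ and $\mu=3\nu$, because it forces $K(K-4)$ to be a square.

\section{Layered set alignment}\label{sec:alignment}
A \emph{subconfiguration} of $\A$ consists of subspaces $\cW\le\Fq^\kappa$ and $\cP_k\le\Fq^{\nu_k}$ with $\A_k\cP_k\le\cW$. Its \emph{dimension vector} is $(\dim\cW,\dim\cP_1,\ldots,\dim\cP_K)$. If user $k$ leaves its observation unspecified along $\cP_k$, it saves $\dim\cP_k$ symbols, and the combined uncertainty in~\eqref{eq:relations} stays inside $\cW$.

Fix $J$ subconfigurations, called \emph{layers}, with dimension vectors $\bd_j=(d_{j,0},\ldots,d_{j,K})$. Choose basis matrices $\mathbf W_j$ and $\mathbf P_{j,k}$ for their subspaces, and write $\A_k\mathbf P_{j,k}=\mathbf W_j\A_{j,k}$. The entries of the matrices $\A_{j,k}$ are the \emph{layer coefficients}.

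Two sets $\cT,\cT'\subseteq\Fq$ form an \emph{aligned pair} if $|\cT|\ge2$, $\cT-\cT\subseteq\cT'$, and $\cT'$ contains every sum of at most $\nu_\Sigma$ terms $a(t-t')$, where $a$ is a layer coefficient and $t,t'\in\cT$. We call $\B$ \emph{transversal} if $\col(\B)$ meets the span of any $\rho$ or fewer vectors of $\bigcup_j\mathbf W_j(\cT')^{d_{j,0}}$ only in zero.

\begin{lemma}[Rates of layered set alignment]\label{lem:layers}
Let $(\cT,\cT')$ be aligned, let $\B$ be transversal, and let $(\lambda_j)$ be a probability vector with $\sum_j\lambda_jd_{j,0}\le\rho$. For every $L$ there is a zero-error code with
\begin{equation}\label{eq:layers}
R_k\le\nu_k-\frac{\ln|\cT|}{\ln|\cT'|}\sum_j\lambda_jd_{j,k}
+O\Bigl(\frac{\log_q|\cT'|+\log_q(2+L\ln q)}L\Bigr),
\end{equation}
where the constant also depends on $J$. If the entries of $\B$ are independent and uniform on a subfield of size $q_0$, transversality fails with probability at most $\nu_0(J|\cT'|^\kappa)^\rho/q_0$.
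\end{lemma}

The code divides a block into many slots and gives layer $j$ a fraction $\lambda_j$ of them. Each slot is spread over the block by a random vector. This mixes the layers, so that only their average dimension has to fit beside the demand. The next lemma supplies alphabets without any assumption on the values of the coefficients.

\begin{lemma}[Aligned alphabets]\label{lem:alphabets}
Let $s,N\ge1$ be integers.
\begin{enumerate}
\item If there are at most $s$ layer coefficients, some aligned pair has $\ln|\cT'|=O(N^{s+1})$ and $\ln|\cT|/\ln|\cT'|\ge1-O(\ln(2N)/N)$. The constants also depend on $s$.
\item If every layer coefficient is an $\F_0$-linear combination of $1,x_1,\ldots,x_s$, where $\F_0$ is a subfield, some aligned pair has $|\cT'|\le|\F_0|^{(N+1)^s}$ and $\ln|\cT|/\ln|\cT'|\ge1-s^2/N$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:alignment}.

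\section{Geometry of the relation space}\label{sec:geometry}
\subsection{The polytope of subconfigurations}
Let $\mathsf P(\A)$ be the convex hull of the dimension vectors of the subconfigurations. A matrix $\T$ gives the subconfiguration $\cW=\nullspace(\T)$, $\cP_k=\nullspace(\T\A_k)$, and these are the largest $\cP_k$ allowed for that $\cW$. Hence
\begin{equation}\label{eq:slice}
\cR(\A)=\{\bR:\text{some }\bx\in\mathsf P(\A)\text{ has }x_0\le\rho\text{ and all }R_k\ge\nu_k-x_k\}.
\end{equation}
For weights $\bo\ge\boldsymbol0$, put $\varphi(\bo)=\max_{\T}\{\rank(\T)-\sum_k\omega_k\rank(\T\A_k)\}$.

\begin{lemma}[Vertices and supporting inequalities]\label{lem:polytope}
\leavevmode
\begin{enumerate}
\item If $\A$ has entries in a finite field $\F_0$, then $\mathsf P(\A)$ is the same over $\F_0$ and over every algebraic extension of $\F_0$.
\item $\Gamma_{\A}(\bR)=\min\{\sum_k\omega_kR_k+\varphi(\bo):\bo\in[0,1]^K\}$.
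\end{enumerate}
\end{lemma}
\begin{proof}
The first part uses a standard property of these polytopes~\cite{BKT}. Work over the algebraic closure, and let two subconfigurations have the same vertex $\bd$ as their dimension vector. The dimension vectors of their sum and their intersection average to $\bd$, so both equal $\bd$, and the two subconfigurations coincide. The unique subconfiguration at a vertex is fixed by the Frobenius map of $\F_0$. Its reduced echelon bases therefore have entries in $\F_0$.

Linear programming duality gives the second formula with the minimum over all $\bo\ge\boldsymbol0$. Suppose that $\omega_k>1$. Composing $\T$ with a map whose null space is $\col(\T\A_k)$ lowers $\rank(\T)$ by $\rank(\T\A_k)$, removes user $k$'s term, and increases no other rank. So $\varphi(\bo)$ does not change when $\omega_k$ is lowered to $1$.
\end{proof}

\subsection{Generic configurations and strict balance}
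\begin{lemma}[Generic dimension vectors]\label{lem:generic}
Fix $\ba$, and consider tuples of matrices of sizes $a_0\times a_k$, $k\in[K]$. For each $p$ there is a nonzero polynomial $f$ over $\Fp$ in their entries, of degree bounded independently of $p$, with the following property. Over an algebraically closed field of characteristic $p$, a tuple with $f\ne0$ has a subconfiguration of dimension vector $\bd$ if and only if $\bd\hookrightarrow\ba$.
\end{lemma}
\begin{proof}
The tuples are the representations of a star quiver, whose Euler form is $\langle\cdot,\cdot\rangle$. Schofield's theorem~\cite{Schofield}, extended to every characteristic by Crawley-Boevey~\cite{CB}, states that \emph{every} tuple over an algebraically closed field has a subconfiguration of dimension vector $\bd$ if and only if $\bd\hookrightarrow\ba$.

Grassmannians are projective over $\mathbb Z$. The tuples having a subconfiguration of dimension vector $\bd$ are therefore the common zeros of finitely many integer polynomials, the same in all characteristics. If $\bd\not\hookrightarrow\ba$, one of these is nonzero modulo $p$. Let $f$ be the product of one such polynomial for each such $\bd$.
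\end{proof}

Subspaces $\cS_1,\ldots,\cS_K$ of dimension $\nu$ in a space of dimension $t$ are \emph{strictly balanced} if, over the algebraic closure,
\begin{equation}\label{eq:strict}
\sum_k\dim(\cS\cap\cS_k)<\frac{K\nu}t\dim\cS\qquad\text{whenever }0<\dim\cS<t.
\end{equation}
In the symmetric setting we write $m=\mu-\nu=K\nu-\kappa$.

\begin{corollary}[Generic strict balance]\label{cor:strict}
Assume the hypothesis of Theorem~\ref{thm:gap}(2), and let $t\in\{\kappa,m\}$. Then $t>\nu$, and the column spaces of $K$ full-rank $t\times\nu$ matrices with $f\ne0$ are strictly balanced.
\end{corollary}
\begin{proof}
For both values of $t$, we have $K\nu(t-\nu)-t^2=\kappa m-K\nu^2=\chi-1\ge0$, so $t>\nu$. Let $\ba=(t,\nu,\ldots,\nu)$, $d_0=\dim\cS$, and $d_k=\dim(\cS\cap\cS_k)$. Then $\bd\hookrightarrow\ba$, so $\langle\bd,\ba-\bd\rangle\ge0$. With $\beta=\nu/t$ and $e_k=d_k-\beta d_0$, the expansion in~\cite[App.~C.2]{Sun} reads
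\begin{align*}
-\langle\bd,\ba-\bd\rangle={}&\sum_ke_k^2+d_0(t-d_0)\bigl[K\beta(1-\beta)-1\bigr]\\
&+\bigl[(1-\beta)(t-d_0)+\beta d_0\bigr]\sum_ke_k.
\end{align*}
The first two terms are nonnegative. The second is positive if $\chi\ge2$. The first is positive if $\chi=\nu=1$, since then $\beta d_0=1/2$. Hence $\sum_ke_k<0$, which is~\eqref{eq:strict}.
\end{proof}

\subsection{Entropy bounds for the converse}
The next lemma is~\cite[Lem.~5]{Sun} with weights. We include the doubling proof of~\cite{LauNair,Sun} to show that the weights cause no difficulty.

\begin{lemma}[Weighted entropy bounds]\label{lem:BL}
Let $\boldsymbol\Pi_i$ be finitely many linear maps on a finite $\Fq$-space $\cE$. Let $b_i\ge0$, $\zeta\in\mathbb R$, and $\gamma=\min_{\cU\le\cE}\{\sum_ib_i\dim(\boldsymbol\Pi_i\cU)-\zeta\dim\cU\}$. Every random $\bu\in\cE^L$ satisfies $\sum_ib_iH(\boldsymbol\Pi_i\bu)\ge\zeta H(\bu)+L\gamma$.
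\end{lemma}
\begin{proof}
Conditioning each column on the earlier ones reduces the claim to $L=1$. Among the minimizers of $\Phi(\bu)=\sum_ib_iH(\boldsymbol\Pi_i\bu)-\zeta H(\bu)$, take one of largest entropy. Let $\bu'$ be an independent copy, and let $\bv=\bu+a\bu'$ with $a\in\Fq\setminus\{0\}$. The chain rule gives $2\Phi(\bu)\ge\Phi(\bv)+\E\Phi(\bu'\mid\bv)$, so $\bv$ is a minimizer too. Thus $H(\bv)\le H(\bu)=H(\bv\mid\bu')$, and $\bv$ is independent of $\bu'$. The law of $\bu$ is then invariant under translation by every multiple of a difference of two points of its support. It is therefore uniform on a translate of a subspace, and $\Phi(\bu)\ge\gamma$.
\end{proof}

\begin{corollary}[Entropy left by a fixed demand]\label{cor:entropy}
Let $\bo\in[0,1]^K$. If $\bz=(\bz_1,\ldots,\bz_K)$ is a random block with $\sum_k\A_k\bz_k$ constant, then
\[
\sum_k(1-\omega_k)H(\bz_k)\ge H(\bz)+L\Bigl(\kappa-\sum_k\omega_k\nu_k-\varphi(\bo)\Bigr).
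\]
\end{corollary}
\begin{proof}
For $\cU\le\nullspace(\A)$, let $\cP_k$ be its projection to user $k$'s coordinates. Let $\cW=\sum_k\A_k\cP_k$, and choose $\T$ with null space $\cW$. Then $\dim\cU\le\sum_k\dim\cP_k-\dim\cW$ and $\dim\cP_k\le\nu_k-\rank(\T\A_k)$. Hence
\begin{align*}
\sum_k(1-\omega_k)\dim\cP_k-\dim\cU
&\ge\dim\cW-\sum_k\omega_k\dim\cP_k\\
&\ge\kappa-\sum_k\omega_k\nu_k-\varphi(\bo).
\end{align*}
Apply Lemma~\ref{lem:BL} to a translate of $\bz$.
\end{proof}

\subsection{Distributions close to equality}
Consider the symmetric setting, and put $\zeta=K\nu/m$. For $\G_1,\ldots,\G_K\in\Fq^{\nu\times m}$, the \emph{deficit} of a random $\bu\in\Fq^{m\times L}$ is
\[
\Delta=\sum_kH(\G_k\bu)-\zeta H(\bu).
\]
For $\cY\le\Fq^L$, we write $\bu\bmod\cY$ for the result of reducing every row of $\bu$ modulo $\cY$. If the rows of $\bu$ are independent and uniform on $\cY$, the deficit is zero. The following lemma says that, after a little information is revealed, every distribution with a small deficit resembles a translate of this one.

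\begin{lemma}[Stability of the entropy bound]\label{lem:stability}
Assume the hypothesis of Theorem~\ref{thm:gap}(2), and let the $\G_k$ be independent and uniform. With probability tending to one, the following holds for every $L$, every random $\bu\in\Fq^{m\times L}$, and every $0<\epsilon\le1$. Put $h=H(\bu)/m$ and $\xi=\epsilon L+n^{1/\chi}\Delta/\epsilon$. Then $\Delta\ge0$ and $H(\G_k\bu)\ge\nu h-O(\Delta)$. Moreover, there are a random variable $Q$, jointly distributed with $\bu$, and a subspace $\cY\le\Fq^L$ determined by $Q$, such that
\[
I(\bu;Q)=O(\Delta),\qquad H(\bu\bmod\cY\mid Q)=O(\xi),\qquad \E\dim\cY=h+O(\xi).
\]
\end{lemma}

The proof is in Appendix~\ref{app:stability}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:generic}}\label{sec:proof}
\subsection{Achievability}
Take one layer for each vertex of $\mathsf P(\A)$. The number of layers is bounded in terms of the dimensions, and so is the number of layer coefficients, say by $s\ge1$. By~\eqref{eq:slice}, each $\bR\in\cR(\A)$ has a probability vector $(\lambda_j)$ with $\sum_j\lambda_jd_{j,0}\le\rho$ and $R_k\ge\nu_k-\sum_j\lambda_jd_{j,k}$.

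\emph{Generic demand.} Use Lemma~\ref{lem:alphabets}(1) with $N=\lceil(\ln q)^{1/(2s+2)}\rceil$. Then $\ln|\cT'|=O(\sqrt{\ln q})$, so transversality fails with probability $O(q^{-1/2})$. This event does not depend on $\bR$. With $L=1$, the rates in~\eqref{eq:layers} are at most $R_k+O((\ln q)^{-c})$ for $c=1/(2s+3)$. This proves part~2 of Theorem~\ref{thm:main}.

\emph{Channels over a subfield.} By Lemma~\ref{lem:polytope}(1), the layers can be chosen over $\F_0$. The pair $\cT=\cT'=\F_0$ is aligned, and $\B$ is transversal by hypothesis. Letting $L\to\infty$ in~\eqref{eq:layers} gives $\cR(\A)\subseteq\mathcal C_q$, as part~3 requires.

\subsection{Converse}
Let a code decode correctly with probability $P>0$. Replace the law of $\bw$ by the uniform law on the correctly decoded inputs, so that $H(\bw)=\mu L+\log_qP$. Under this law,
\[
H(\bz\mid X)\ge\mu L+\log_qP-\sum_kH(X_k),\qquad H(\bz_k\mid X)\le\nu_kL-H(X_k).
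\]
Now $X$ determines $\by$, so Corollary~\ref{cor:entropy} applies given each value of $X$. Average it, insert the two bounds, and use $\kappa=\nu_\Sigma-\mu+\nu_0$. The result is
\[
\log_qP\le\sum_k\omega_kH(X_k)+L\bigl(\varphi(\bo)-\nu_0\bigr)
\le L\Bigl(\sum_k\omega_kR_k+\varphi(\bo)-\nu_0\Bigr).
\]
Minimizing over $\bo$ with Lemma~\ref{lem:polytope}(2) proves part~1, and completes Theorem~\ref{thm:main}.

\subsection{Completing the proof}
In the generic model, the Schwartz--Zippel lemma gives $f(\A)\ne0$ with probability $1-O(1/q)$, uniformly in $p$. Then $\mathsf P(\A)=\mathsf P$ by Lemmas~\ref{lem:polytope}(1) and~\ref{lem:generic}, and $\cR(\A)=\cR$ by~\eqref{eq:slice}. Since $\B$ is independent of $\A$, Theorem~\ref{thm:generic} follows from Theorem~\ref{thm:main}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}
By Theorem~\ref{thm:generic}, $C_q\ge C$ with probability tending to one. We prove the upper bounds first, and then the stronger lower bound of part~2.

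\subsection{Achievability}
\emph{No free parameters: $\chi\le0$.} We use a short form of the reduction in~\cite[App.~C]{Sun}. Consider $K$ uniform $t\times\nu$ matrices with $t^2>K\nu(t-\nu)$. We claim that, with probability $1-O(1/q)$, changes of basis in $\Fq^t$ and in the $K$ copies of $\Fq^\nu$ bring all their entries into $\Fp$.

This is clear if $t\le\nu$ or $t\ge K\nu$. Otherwise, passing to the annihilators of the column spaces exchanges $\nu$ and $t-\nu$ and preserves both the hypothesis and the conclusion. We may thus assume $2\nu\le t<K\nu$. The hypothesis now forces $t'=K\nu-t<t$. It can be written $tt'<K\nu^2$, so it also holds for $t'$. Up to a change of basis in $\Fq^t$, the tuple is determined by the null space of its $t\times K\nu$ matrix. This null space is distributed as the row space of a uniform full-rank $t'\times K\nu$ matrix. Induction on $t$ proves the claim.

Apply the claim with $t=\kappa$. In the new coordinates $\B$ is still uniform. As $p$ is fixed, $\B$ satisfies the hypothesis of Theorem~\ref{thm:main}(3) for $\F_0=\Fp$ with probability $1-O(1/q)$. Hence $\mathcal C_q=\cR$ and $C_q=C$.

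\emph{Four vector users: $\chi=1$ and $\nu\ge2$.} Here $K=4$ and $\kappa=C=2\nu$. With probability $1-O(1/q)$, the $\A_k$ can be brought to the block forms $\binom{\mathbf I}{\mathbf 0},\binom{\mathbf 0}{\mathbf I},\binom{\mathbf I}{\mathbf I},\binom{\mathbf I}{\M}$, where $\M$ has distinct eigenvalues. Diagonalize $\M$ over a finite extension. The relation space becomes a direct sum of planes $\cW_1,\ldots,\cW_\nu$, and user $k$ has a basis $\boldsymbol p_{k,1},\ldots,\boldsymbol p_{k,\nu}$ with $\A_k\boldsymbol p_{k,i}\in\cW_i$.

Take $L=2$ and pairwise linearly independent vectors $\bg_1,\ldots,\bg_\nu$ of length two. User $k$ sends $\bz_k$ modulo the span of the $\nu$ matrices $\boldsymbol p_{k,i}\bg_i^\top$, at rate $\nu/2$. Let $\N$ be a $\nu\times2\nu$ matrix with null space $\col(\B)$; we may take it uniform and independent of $\A$. Equal messages imply equal demands if the map
\[
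(\bv_1,\ldots,\bv_\nu)\in\cW_1\times\cdots\times\cW_\nu\longmapsto\sum_i\N\bv_i\bg_i^\top
\]
is injective. Its determinant is a polynomial of degree $2\nu$ in $\N$. To see that it is nonzero, let $\N$ map $\cW_i$ onto the span of the coordinate vectors $\be_i,\be_{i+1}$, with indices modulo $\nu$. The image then contains $\be_i\bg_i^\top$ and $\be_i\bg_{i-1}^\top$ for all $i$, so it contains every $\nu\times2$ matrix. Thus the code works with probability $1-O(1/q)$, and $C_q=C$.

\emph{The remaining cases.} By Corollary~\ref{cor:strict}, there is a tuple $\A^0$ of full-rank $\kappa\times\nu$ matrices with strictly balanced column spaces over some finite field $\F_0$ of characteristic $p$. Fix it independently of $n$. A matrix that preserves all these column spaces is scalar. Otherwise, after an eigenvalue is subtracted, adding~\eqref{eq:strict} for its null space and for its image gives $K\nu<K\nu$.

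The linear map $(\mathbf W,\mathbf P_1,\ldots,\mathbf P_K)\mapsto(\mathbf W\A_k^0-\A_k^0\mathbf P_k)_k$ therefore has a one-dimensional null space. Its image has codimension $K\kappa\nu-\kappa^2-K\nu^2+1=\chi$. Choose tuples $\A^1,\ldots,\A^\chi$ over $\F_0$ that span a complement. Then
\[
(\mathbf W,\mathbf P_1,\ldots,\mathbf P_K,\bx)\longmapsto
\Bigl(\mathbf W\bigl(\A_k^0+\textstyle\sum_ix_i\A_k^i\bigr)\mathbf P_k^{-1}\Bigr)_k,
\]
defined for invertible $\mathbf W$ and $\mathbf P_k$, has a surjective differential at $(\mathbf I,\ldots,\mathbf I,\boldsymbol0)$. Its image over $\overline{\F}_p$ contains a nonempty Zariski open set. So, with probability $1-O(1/q)$, $\A$ has this form over a finite extension of $\Fq$ containing $\F_0$.

Over that extension use two layers: the zero subconfiguration with weight $\nu/\kappa$, and the full one, with bases $\mathbf W$ and $\mathbf P_k$, with weight $\rho/\kappa$. The layer coefficients are $\F_0$-linear combinations of $1,x_1,\ldots,x_\chi$. Apply Lemma~\ref{lem:alphabets}(2) with $N=\lfloor c_0n^{1/\chi}\rfloor$, where $c_0>0$ is so small that $|\cT'|^{\kappa\rho}\le q^{1/2}$ for large $n$. By Lemma~\ref{lem:layers}, $\B$ is transversal with probability $1-O(q^{-1/2})$. Letting $L\to\infty$ gives
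\[
C_q\le K\nu-\Bigl(1-\frac{\chi^2}N\Bigr)\frac{K\nu\rho}\kappa=C+O(n^{-1/\chi}).
\]

\subsection{Converse}
Assume the hypothesis of part~2. We show that a code very close to $C$ would essentially send every observation modulo one fixed subspace of $\Fq^L$, and that such a code cannot deliver the demand.

Choose data coordinates $\bw=(\bu,\by)$ depending only on $\mathbf D$. Then $\bz_k$ is $\G_k\bu$ plus a function of $\by$, with the $\G_k$ independent and uniform. With probability tending to one, Lemma~\ref{lem:stability} applies and each $\mathbf H_k$ has rank $\nu$. Since $\mu>2\nu$, we may also assume that $\bz_1$ and $\bz_2$ are independent. Let $\delta>C_q-C\ge0$. By Fano's inequality, some code has sum-rate at most $C+\delta$ and $H(\by\mid X)\le\delta L$.

\emph{A good code has a small deficit.} Put $\Omega=(X,\by)$ and $h=H(\bw\mid\Omega)/m$. We have
\begin{equation}\label{eq:h}
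mh\ge\mu L-\sum_kH(X_k)-\delta L,\qquad\text{so}\qquad h\ge\frac\rho\kappa L-\frac{2\delta L}m,
\end{equation}
because $\mu-C=m\rho/\kappa$. Let $\overline\Delta\ge0$ be the average deficit of $\bu$ given $\Omega$. Using $H(\bz_k\mid X_k)=\nu L-H(X_k)$ and $(\zeta-1)C=\zeta\mu-K\nu$, we get
\begin{align*}
\overline\Delta+\sum_kI(\bz_k;\Omega\mid X_k)
&=K\nu L-\sum_kH(X_k)-\zeta mh\\
&\le(\zeta-1)\Bigl(\sum_kH(X_k)-CL\Bigr)+\zeta\delta L\le2\zeta\delta L.
\end{align*}
Apply Lemma~\ref{lem:stability} given each value of $\Omega$, and put $\Theta=(\Omega,Q)$. With $\xi=(\epsilon+n^{1/\chi}\delta/\epsilon)L$, we obtain a subspace $\cY$ determined by $\Theta$ such that
\begin{equation}\label{eq:structure}
\begin{aligned}
I(\bz_k;\Theta\mid X_k)&=O(\xi),&\qquad H(\bz_k\mid X_k)&\ge\nu h-O(\xi),\\
H(\bz_k\bmod\cY\mid\Theta)&=O(\xi),&\E\dim\cY&=h+O(\xi).
\end{aligned}
\end{equation}

\emph{The subspace is nearly constant.} Let $\bw''$ be an independent copy of $\bw$. Draw $\bw'$ uniformly subject to $\mathbf H_1\bw'=\mathbf H_1\bw$ and $\mathbf H_2\bw'=\mathbf H_2\bw''$. Then $\bw'$ is also uniform. Generate $\Theta,\Theta',\Theta''$ from these three inputs with independent randomness, and call their subspaces $\cY,\cY',\cY''$. Since $\Theta$ and $\Theta'$ are conditionally independent given $\bz_1$,
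\[
H(\bz_1\mid\Theta,\Theta')\ge H(\bz_1\mid X_1)-2I(\bz_1;\Theta\mid X_1)\ge\nu h-O(\xi).
\]
On the other hand, the reductions of $\bz_1$ modulo $\cY$ and modulo $\cY'$ determine its reduction modulo $\cY\cap\cY'$. Hence $H(\bz_1\mid\Theta,\Theta')\le\nu\E\dim(\cY\cap\cY')+O(\xi)$.

In the metric $\dist(\cY,\cY')=\dim\cY+\dim\cY'-2\dim(\cY\cap\cY')$, these bounds give $\E\dist(\cY,\cY')=O(\xi)$. User~2 gives the same for $\cY'$ and $\cY''$, so $\E\dist(\cY,\cY'')=O(\xi)$. As $\cY$ and $\cY''$ are independent, some fixed subspace $\cY_\star$ satisfies $\E\dist(\cY,\cY_\star)=O(\xi)$. In particular, $\dim\cY_\star=h+O(\xi)$.

\emph{A constant subspace hides the demand.} Let a bar denote reduction modulo $\cY_\star$. By~\eqref{eq:structure},
\[
H(\overline\bz_k\mid X_k)\le I(\bz_k;\Theta\mid X_k)+H(\bz_k\bmod\cY\mid\Theta)+\nu\E\dist(\cY,\cY_\star)=O(\xi).
\]
Also $H(X_k)\le\nu(L-h)+O(\xi)$ and $H(\overline\bz_k)=\nu(L-\dim\cY_\star)$. Therefore
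\[
H(X_k\mid\overline\bz_k)=H(X_k)+H(\overline\bz_k\mid X_k)-H(\overline\bz_k)=O(\xi).
\]
Since $\overline\bw$ determines every $\overline\bz_k$,
\[
\nu\dim\cY_\star=H(\by\mid\overline\bw)\le H(\by\mid X)+\sum_kH(X_k\mid\overline\bz_k)=O(\xi).
\]

\subsection{Completing the proof}
The last bound gives $h=O(\xi)$. With~\eqref{eq:h}, this yields $\rho/\kappa=O(\epsilon+n^{1/\chi}\delta/\epsilon)$, where $\rho=\kappa-\nu>0$. Fixing $\epsilon$ to be a small enough constant gives $\delta\ge c_1n^{-1/\chi}$. Since $\delta>C_q-C$ was arbitrary, Theorem~\ref{thm:gap} follows.\hfill$\square$

\section{Discussion}\label{sec:discussion}
\emph{The many-to-one interference channel.} In the channel of~\cite[Sec.~8]{Sun}, a receiver must recover a uniform $\by$ from $\B\by+\sum_k\A_k\bz_k$, while the independent inputs $\bz_k$ carry messages of rates $S_k$ over their own noiseless links. The symmetric sum-rate found there also extends to a region, namely the nonnegative tuples with $(\nu_k-S_k)_k\in\cR(\A)$.

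For the matrices $\B$ of Theorem~\ref{thm:main}(2), the sets $\cZ_k$ of Appendix~\ref{app:alignment}, used as codebooks, attain this region up to $O((\ln q)^{-c})$. Conversely, Fano's inequality bounds the entropy of $\sum_k\A_k\bz_k$ by $\rho L+o(L)$. Applying Corollary~\ref{cor:entropy} given this sum yields $\sum_k\omega_k(\nu_k-S_k)+\varphi(\bo)\ge\nu_0$ for all $\bo\in[0,1]^K$, and Lemma~\ref{lem:polytope}(2) gives the claim.

\emph{Growing characteristic.} Theorems~\ref{thm:main} and~\ref{thm:generic} are uniform in $p$, but the constants of Theorem~\ref{thm:gap} are not. Along prime fields we obtain $C_q-C=O((\ln q)^{-c})$, and we do not determine the exact order.

\appendix
\section{Proofs for layered set alignment}\label{app:alignment}
\subsection{Proof of Lemma~\ref{lem:layers}}
\emph{Uncertainty sets.} Fix a constant $b$ with $\theta=J2^{\nu_\Sigma-b}<1/(K+2)$, and put $\ell=L/\log_q|\cT'|-b$. If $\ell\le0$, sending all observations satisfies~\eqref{eq:layers}. Otherwise give layer $j$ exactly $\lfloor\lambda_j\ell\rfloor$ slots, and let $j(i)$ be the layer of slot $i$. Draw independent uniform vectors $\bg_i\in\Fq^L$, one per slot, and define
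\[
\cZ_k=\Bigl\{\sum_i\mathbf P_{j(i),k}\boldsymbol t_i\bg_i^\top:\boldsymbol t_i\in\cT^{d_{j(i),k}}\Bigr\}\subseteq\Fq^{\nu_k\times L}.
\]
We use two facts. If fixed vectors $\bx_i$ span a space of dimension $r$, then $\sum_i\bx_i\bg_i^\top=\mathbf 0$ with probability $q^{-rL}$. A subspace of $\Fq^d$ of dimension at most $r$ contains at most $|\cT'|^r$ points of $(\cT')^d$, because at most $r$ coordinates determine its elements. Note also that $|\cT'|^\ell=q^L|\cT'|^{-b}$ and $\kappa\le\nu_\Sigma$.

\emph{Distinct uncertainty values.} Two coefficient arrays giving the same element of $\cZ_k$ yield vectors $\bx_i\in\mathbf P_{j(i),k}(\cT')^{d_{j(i),k}}$, of some rank $r\ge1$, with $\sum_i\bx_i\bg_i^\top=\mathbf 0$. Their span is generated by $r$ of them, so it has at most $(J|\cT'|^{\nu_\Sigma})^r$ possible values. Each span contains at most $|\cT'|^{r\ell}$ such tuples. The probability of a collision is thus at most
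\[
\sum_{r\ge1}\bigl(J|\cT'|^{\nu_\Sigma-b}\bigr)^r\le\sum_{r\ge1}\theta^r<\frac1{K+1}.
\]

\emph{Separation of the demand.} Every element of $\sum_k\A_k(\cZ_k-\cZ_k)$ has the form $\sum_i\bv_i\bg_i^\top$ with $\bv_i\in\mathbf W_{j(i)}(\cT')^{d_{j(i),0}}$. If $\rho=0$, all $\bv_i$ vanish. Otherwise choose $\N\in\Fq^{\rho\times\kappa}$ with null space $\col(\B)$. If $\sum_i\bv_i\bg_i^\top=\B(\by-\by')\ne\mathbf 0$, then $\sum_i(\N\bv_i)\bg_i^\top=\mathbf 0$. By transversality, the vectors $\N\bv_i$ have some rank $r$ with $1\le r\le\rho$.

For $r=\rho$, we count all tuples $(\bv_i)$. There are at most $|\cT'|^{\rho\ell}$ of them, since $\sum_j\lambda_jd_{j,0}\le\rho$. They contribute probability at most $\theta^\rho$.

For $r<\rho$, fix the span $\cV$ of the $\N\bv_i$, in one of at most $(J|\cT'|^{\nu_\Sigma})^r$ ways. Consider the vectors of $\bigcup_j\mathbf W_j(\cT')^{d_{j,0}}$ that $\N$ maps into $\cV$. They span at most $r$ dimensions, because by transversality $\N$ preserves the independence of any $r+1\le\rho$ of them. So $\cV$ accounts for at most $|\cT'|^{r\ell}$ tuples, and rank $r$ contributes at most $\theta^r$. The total is again less than $1/(K+1)$.

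\emph{Bins and rates.} Fix vectors $\bg_i$ that avoid all $K+1$ bad events. We now follow~\cite[Lem.~1]{Sun}. By a union bound, $\lceil(1+\nu_kL\ln q)q^{\nu_kL}/|\cZ_k|\rceil$ random translates of $\cZ_k$ cover $\Fq^{\nu_k\times L}$ with positive probability. Fix such a cover, and let user $k$ name a translate containing $\bz_k$. Two inputs with the same messages satisfy $\B(\by-\by')\in\sum_k\A_k(\cZ_k-\cZ_k)$, so $\by=\by'$. Finally, $\log_q|\cZ_k|=\sum_j\lfloor\lambda_j\ell\rfloor d_{j,k}\log_q|\cT|$, which gives~\eqref{eq:layers}.

\emph{Probability of transversality.} At most $(J|\cT'|^\kappa)^\rho$ spans have to be tested. Extend each to a $\rho$-dimensional space with basis matrix $\mathbf V$. Then $\det[\mathbf V\ \B]$ is a nonzero polynomial of degree $\nu_0$ in $\B$, and it vanishes with probability at most $\nu_0/q_0$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:alphabets}}
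For part~1, consider the integer polynomials of degree at most $i$ whose coefficients have absolute values adding up to at most $(2\nu_\Sigma)^i$. Let $\cT_i$ be the set of their values at the layer coefficients. Every pair $(\cT_i,\cT_{i+1})$ is aligned, $|\cT_0|\ge2$, and $\ln|\cT_N|=O(N^{s+1})$. The $N$ ratios $\ln|\cT_i|/\ln|\cT_{i+1}|$ with $i<N$ have product at least $\ln2/\ln|\cT_N|$. One of them is therefore at least $1-O(\ln(2N)/N)$.

For part~2, let $\cT$ and $\cT'$ be the $\F_0$-spans of the values of the monomials in $x_1,\ldots,x_s$ of degree at most $N-1$ and at most $N$, respectively. This pair is aligned and satisfies the size bound. Order the monomials by degree and then lexicographically. Call a monomial \emph{standard} if its value is not an $\F_0$-combination of the values of earlier ones. The standard monomials give bases of $\cT$ and $\cT'$, and every divisor of a standard monomial is standard.

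A standard monomial of degree $N$ has an exponent of at least $N/s$. Lowering that exponent produces at least $N/s$ standard monomials of smaller degree, and each monomial is produced at most $s$ times. Hence $\dim_{\F_0}\cT'\le(1+s^2/N)\dim_{\F_0}\cT$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:stability}}\label{app:stability}
We first find coordinates in which the users' maps consist of square blocks, and show that these blocks generate $\chi$ independent scalars. A small deficit then gives an additive group that is almost invariant under the blocks. The scalars force this group to be close to an $\Fq$-subspace.

In the first two subsections, the entries of the $\G_k$ are independent indeterminates, generating a field $\mathbb K$ over $\Fp$. The spaces $\cS_k=\row(\G_k)\le\mathbb K^m$ are strictly balanced by Corollary~\ref{cor:strict}.

\subsection{Block coordinates}
Let $\mathfrak L$ be the lattice generated from $\{\boldsymbol0\}$, $\mathbb K^m$, and the $\cS_k$ by sums and intersections. Its \emph{atoms} are its minimal nonzero elements.

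\begin{lemma}[Decomposition into atoms]\label{lem:atoms}
Every element of $\mathfrak L$ is a direct sum of atoms.
\end{lemma}
\begin{proof}
We recall two facts about modular lattices of finite length~\cite{Birkhoff}. An interval is complemented if and only if its top is the join of its atoms, and subintervals of a complemented interval are complemented. It is thus enough to show that $\mathfrak L$ is complemented. The two facts also give the following rules.
\begin{itemize}
\item If $[\cX,\cX']$ is complemented and $\cS\in\mathfrak L$, then so are $[\cX+\cS,\cX'+\cS]$ and $[\cX\cap\cS,\cX'\cap\cS]$, which are isomorphic to subintervals of it.
\item If $[\cX,\cX']$ and $[\cX,\cX'']$ are complemented, so is $[\cX,\cX'+\cX'']$.
\end{itemize}

We use the filtrations of~\cite{HKKP}. Consider nondecreasing right-continuous maps $t\mapsto\cX_t\in\mathfrak L$ on $\mathbb R$ that pass from $\{\boldsymbol0\}$ to $\mathbb K^m$. Call such a map \emph{admissible} if every interval $[\cX_t,\cX_{t+1}]$ is complemented. For $\cS\in\mathfrak L$, let $\sigma_{\cS}$ be the measure with distribution function $\dim(\cX_t\cap\cS)$. Write $\sigma=\sigma_{\mathbb K^m}$, and define the energy as $\int t^2\,d\sigma$.

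Each map is described by a maximal chain of $\mathfrak L$ and jump times $t_1\le\cdots\le t_\ell$. For a given chain, admissibility is a system of inequalities of the form $t_j-t_i\ge1$, satisfied by $t_i=i$. The energy is $\sum_im_it_i^2$, with positive integers $m_i$ adding up to $m$. Only finitely many such minimization problems occur, so some admissible map has least energy. Fix it. Since it can be translated in $t$, we have $\int t\,d\sigma=0$.

For $\cS\in\mathfrak L$ and $a>0$, let $\cX_t'=\cX_t+(\cX_{t+a}\cap\cS)$. By the first rule, the intervals from $\cX_t'$ to $\cX_t'+\cX_{t+1}$ and from $\cX_t'$ to $\cX_t'+(\cX_{t+1+a}\cap\cS)$ are complemented. By the second, $\cX'$ is admissible. Moreover,
\[
\dim\cX_t'=\dim\cX_t+\dim(\cX_{t+a}\cap\cS)-\dim(\cX_t\cap\cS),
\]
so the energy changes by $-2a\int t\,d\sigma_{\cS}+a^2\dim\cS$. Letting $a\to0$ shows that $\int t\,d\sigma_{\cS}\le0$.

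The measures $\sum_k\sigma_{\cS_k}$ and $\zeta\sigma$ both have mass $K\nu$. Integration by parts gives
\[
0\ge\sum_k\int t\,d\sigma_{\cS_k}-\zeta\int t\,d\sigma
=\int\Bigl(\zeta\dim\cX_t-\sum_k\dim(\cX_t\cap\cS_k)\Bigr)dt.
\]
By strict balance, every $\cX_t$ must be $\{\boldsymbol0\}$ or $\mathbb K^m$. The map therefore has a single jump, and admissibility says that $\mathfrak L$ is complemented.
\end{proof}

Write $\mathbb K^m=\cE_1\oplus\cdots\oplus\cE_r$ with atoms $\cE_i$. Decompose each $\cS_k$ into atoms as well, and let $\cF$ range over the atoms used for $\cS_1,\ldots,\cS_K$. The projection of $\cF$ to $\cE_i$ has its null space and its image in $\mathfrak L$, so it is zero or invertible. Join $\cF$ and $i$ by an edge when it is invertible.

This bipartite graph is connected. Otherwise all $\cS_k$ would split along one nontrivial decomposition of $\mathbb K^m$, and one of the two summands would violate~\eqref{eq:strict}. All these atoms thus have a common dimension $g\le\nu<m$, and $r\ge2$. Choose their bases successively along a spanning tree. In the resulting coordinates,
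\[
\cF=\row[\M_{\cF,1}\ \cdots\ \M_{\cF,r}],
\]
where the $g\times g$ block $\M_{\cF,i}$ is the identity on tree edges, invertible on all edges, and zero elsewhere.

\subsection{Scalars generated by the blocks}
Let $\Lambda$ be the ring generated by the blocks. Suppose that a space $\cV$ of row vectors over $\overline{\mathbb K}$ is invariant under all of them. Then $\cV^r$ meets each $\cF$ in dimension at least $\dim\cV$, and each $\cS_k$ in dimension at least $(\nu/m)\dim(\cV^r)$. By~\eqref{eq:strict}, $\cV$ is zero or the whole space. Burnside's theorem now shows that $\Lambda$ spans all $g\times g$ matrices over $\overline{\mathbb K}$.

Consequently $\Lambda$ is a prime ring, and its center consists of scalar matrices. Being a ring of matrices, it satisfies a polynomial identity. Posner's theorem~\cite[Sec.~13.6]{MR} states that a prime ring with a polynomial identity becomes a finite-dimensional central simple algebra when its center is replaced by its field of fractions. Let $\mathbb K_0$ be the algebraic closure of that field inside $\overline{\mathbb K}$. The $\mathbb K_0$-span of $\Lambda$ is then isomorphic to a full matrix algebra over $\mathbb K_0$, necessarily of size $g$. By the Skolem--Noether theorem, one conjugation over $\overline{\mathbb K}$ brings the entries of all blocks into $\mathbb K_0$.

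The tuple $(\cS_k)$ is therefore the image, under an element of $\mathrm{PGL}_m(\overline{\mathbb K})$, of a tuple defined over $\mathbb K_0$. So it is defined over a field generated over $\mathbb K_0$ by $m^2-1$ elements. But the reduced echelon forms of the $\G_k$ contain $K\nu(m-\nu)$ algebraically independent entries. Hence $\mathbb K_0$ has transcendence degree at least $K\nu(m-\nu)-m^2+1=\chi$. We conclude that $\Lambda$ contains scalar matrices $s_1\mathbf I,\ldots,s_\chi\mathbf I$ with $s_1,\ldots,s_\chi$ algebraically independent over $\Fp$.

\emph{Specialization.} Fix lattice expressions for the atoms $\cE_i$ and $\cF$. Also fix expressions, as sums of products of blocks, for the $s_i\mathbf I$ and for $g^2$ linearly independent elements of $\Lambda$, which we call the \emph{basis matrices}. These choices do not depend on $n$ and involve finitely many rational functions and rank conditions. With probability $1-O(1/q)$, they remain valid, as does strict balance, when uniform elements of $\Fq$ replace the indeterminates.

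Let $\eta$ be the least positive integer with $\eta^\chi>n/2$. For large $n$, $\eta^\chi\le2n/3$. A nonzero $\Fp$-combination of the monomials in $s_1,\ldots,s_\chi$ with exponents below $\eta$ is a nonzero rational function of degree $O(\eta)$. By the Schwartz--Zippel lemma and a union bound, these monomials remain $\Fp$-independent in $\Fq$ except with probability $O(\eta q^{-1/3})$.

Their span $\mathcal M$ then has dimension above $n/2$ over $\Fp$. Products of two elements of $\mathcal M$ span $\Fq$, since otherwise some nonzero multiple $a\mathcal M$ would be orthogonal to $\mathcal M$ under the trace form. Thus
\begin{equation}\label{eq:span}
\text{the monomials in $s_1,\ldots,s_\chi$ of degree at most $2\chi\eta$ span $\Fq$ over $\Fp$.}
\end{equation}
From now on we work over $\Fq$, with all these properties in force.

\subsection{Entropies of the blocks}
For a space $\cS$ of row vectors, let $\cS\bu$ denote a basis matrix of $\cS$ applied to $\bu$, and put $e(\cS)=H(\cS\bu)-h\dim\cS$. Since $\dim(\G_k\cU)=\nu-\dim(\cS_k\cap\cU^\perp)$, strict balance and integrality give
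\[
\sum_k\dim(\G_k\cU)-\zeta\dim\cU\ge\frac1m\qquad\text{for }0<\dim\cU<m.
\]
Apply Lemma~\ref{lem:BL} with weight $1$ on each $\G_k$, weight $m^{-2}$ on $\cS$, and factor $\zeta+m^{-3}\dim\cS$. The displayed margin shows that $\gamma=0$. Hence
\[
e(\cS)\ge-m^2\Delta\qquad\text{for every }\cS.
\]
Taking $\cS=\{\boldsymbol0\}$ and $\cS=\cS_k$ proves the first two assertions of Lemma~\ref{lem:stability}.

Since $\sum_ke(\cS_k)=\Delta$, each $e(\cS_k)$ is $O(\Delta)$. Submodularity of entropy gives $e(\cS+\cS')+e(\cS\cap\cS')\le e(\cS)+e(\cS')$, so this bound passes to sums and intersections, and hence to our fixed atoms. Write $\bu=(\bu_1,\ldots,\bu_r)$ in block coordinates, let $\bu_{\ne i}$ omit block $i$, and let $\bu_{\cF}=\sum_i\M_{\cF,i}\bu_i$. Using also $H(\bu_i\mid\bu_{\ne i})\ge H(\bu)-\sum_{i'\ne i}H(\bu_{i'})$, we obtain
\begin{equation}\label{eq:blocks}
H(\bu_i),\quad H(\bu_i\mid\bu_{\ne i}),\quad H(\bu_{\cF})\quad\text{all equal }gh+O(\Delta).
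\end{equation}

\subsection{An almost invariant group}
For an additive subgroup $\cV\subseteq\Fq^{g\times L}$, write $\dim\cV=\log_q|\cV|$. The Ruzsa distance is $d[Y;Z]=H(Y'-Z')-\frac12H(Y)-\frac12H(Z)$, where $Y',Z'$ are independent copies of $Y,Z$. We use two results on random variables in a finite $\Fp$-vector space.
\begin{itemize}
\item \emph{Entropic Balog--Szemer\'edi--Gowers lemma}~\cite[Lem.~A.2]{GGMT1}. The Ruzsa distance between the conditional laws of $Y$ and $Z$ given $Y+Z$ has mean at most $3I(Y;Z)+2H(Y+Z)-H(Y)-H(Z)$.
\item \emph{Polynomial Freiman--Ruzsa theorem}~\cite[Thm.~1.3]{GGMT2}. There is a subgroup $\cV$ such that a uniform variable $U_{\cV}$ on it satisfies $d[Y;U_{\cV}]=O(p^3d[Y;Z])$.
\end{itemize}
We have $d[Y;U_{\cV}]=H(Y\bmod\cV)+\frac12(\dim\cV-H(Y))$ and $H(Y)\le H(Y\bmod\cV)+\dim\cV$. So both $H(Y\bmod\cV)$ and $|H(Y)-\dim\cV|$ are at most $2d[Y;U_{\cV}]$.

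\emph{The variable $Q$.} As $r\ge2$, some $\cF$ has two tree edges, say to $1$ and $2$. Let $Y=\bu_1$ and $Z=\bu_{\cF}-\bu_1$. Then $Z$ is a function of $\bu_{\ne1}$, and $H(Z\mid Y)\ge H(\bu_2\mid\bu_{\ne2})$. By~\eqref{eq:blocks}, the bound in the first result is $O(\Delta)$, and $I(Y;Y+Z)=H(\bu_{\cF})-H(Z\mid Y)=O(\Delta)$.

Generate $Q$ from $\bu_1$ alone, so that $(\bu_1,Q)$ has the law of $(Y,Y+Z)$. Then $I(\bu;Q)=O(\Delta)$. For each value $j$ of $Q$, let $\delta_j$ be the deficit of $\bu$ given $Q=j$, plus the Ruzsa distance between the laws of $Y$ and $Z$ given $Y+Z=j$. Conditioning on $Q$ raises the mean deficit by at most $\zeta I(\bu;Q)$, so $\E\delta_Q=O(\Delta)$.

Fix $j$. Until the last paragraph of this appendix, all entropies are conditional on $Q=j$, and $h_j=H(\bu)/m$. The estimates~\eqref{eq:blocks} hold with $h_j,\delta_j$ in place of $h,\Delta$. The second result gives a subgroup $\cV$ with
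\[
\dim\cV=gh_j+O(\delta_j),\qquad H(\bu_1\bmod\cV)=O(\delta_j).
\]

\emph{Propagation along the tree.} Suppose that $H(\bu_i\bmod\cV)=O(\delta_j)$ and that $(\cF,i)$ is a tree edge. The pair $(\bu_{\ne i},\bu_i\bmod\cV)$ determines $\bu_{\cF}\bmod\cV$, so
\[
H(\bu_{\cF}\mid\bu_{\cF}\bmod\cV)\ge H(\bu_i\mid\bu_{\ne i})-H(\bu_i\bmod\cV)\ge gh_j-O(\delta_j).
\]
Thus $H(\bu_{\cF}\bmod\cV)=O(\delta_j)$. For every edge $(\cF,i')$, it follows that
\[
H(\M_{\cF,i'}\bu_{i'}\bmod\cV)\le H(\bu_{\cF}\bmod\cV\mid\bu_{\ne i'})+I(\bu_{i'};\bu_{\ne i'})=O(\delta_j).
\]
Starting from block $1$, we reach every vertex. Hence, for each nonzero block $\M=\M_{\cF,i}$, both $\bu_i\bmod\cV$ and $\bu_i\bmod\M^{-1}\cV$ have entropy $O(\delta_j)$. Together they determine $\bu_i$ modulo $\cV\cap\M^{-1}\cV$, so
\[
\dim(\cV\cap\M^{-1}\cV)\ge H(\bu_i)-O(\delta_j)\ge\dim\cV-O(\delta_j).
\]
Equivalently,
\begin{equation}\label{eq:invariant}
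\dim(\cV+\M\cV)-\dim\cV=O(\delta_j).
\end{equation}
The left side is subadditive under both sums and products of matrices. Therefore~\eqref{eq:invariant} also holds for the scalars $s_i\mathbf I$ and for the basis matrices.

\subsection{From the group to a subspace}
We adapt the argument of~\cite{Petridis,Lecouvey}. For a subgroup $\cX$, put $\cX^+=\cX+\sum_is_i\cX$. Let $\theta=1+\epsilon/\eta$, and let $\cV_0$ minimize $\dim\cX^+-\theta\dim\cX$ over the subgroups $\cX$ of $\cV$. Comparing $\cV_0$ with $\cV$ gives
\begin{equation}\label{eq:trim}
(\theta-1)(\dim\cV-\dim\cV_0)\le\dim\cV^+-\dim\cV=O(\delta_j).
\end{equation}

We claim that $\dim\cX^+\le\theta\dim\cX$ whenever $\cX$ is a sum of groups $a\cV_0$ with $a\in\Fq\setminus\{0\}$. This is true for the empty sum. Suppose that $a\cV_0$ is added to $\cX$, and let $\cU=\cV_0\cap a^{-1}\cX$. Then $\dim\cX$ grows by $\dim\cV_0-\dim\cU$. Since $a\cU^+\subseteq\cX^+$, the quantity $\dim\cX^+$ grows by at most $\dim\cV_0^+-\dim\cU^+$. By minimality, this is at most $\theta(\dim\cV_0-\dim\cU)$, which proves the claim.

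By~\eqref{eq:span}, applying $\cX\mapsto\cX^+$ to $\cV_0$ a total of $2\chi\eta$ times produces its $\Fq$-span $\cV_1$. The claim gives
\[
\dim\cV_1\le\exp(2\chi\epsilon)\dim\cV_0\le\dim\cV_0+O(\epsilon L).
\]
Put $\xi_j=\epsilon L+\eta\delta_j/\epsilon$. By this bound and~\eqref{eq:trim}, $\cV_0$ has codimension $O(\xi_j)$ in both $\cV$ and $\cV_1$. So~\eqref{eq:invariant} gives $\dim(\cV_1+\M\cV_1)-\dim\cV_1=O(\xi_j)$ for each basis matrix $\M$.

Let $\cV_2$ be the sum of these $g^2$ spaces $\cV_1+\M\cV_1$. It has dimension $gh_j+O(\xi_j)$ and is invariant under all $g\times g$ matrices over $\Fq$. It therefore consists of all matrices whose rows lie in some subspace $\cY_j\le\Fq^L$, and $\dim\cY_j=h_j+O(\xi_j)$. Since $\cV_0\subseteq\cV_2$,
\[
H(\bu\bmod\cY_j)\le\sum_i\bigl(H(\bu_i\bmod\cV)+\dim\cV-\dim\cV_0\bigr)=O(\xi_j).
\]

Finally, let $\cY=\cY_Q$ and average over $Q$. We have $\E\xi_Q=O(\xi)$ and $\E h_Q=h-I(\bu;Q)/m=h+O(\Delta)$. This proves Lemma~\ref{lem:stability}.\hfill$\square$

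\begin{thebibliography}{99}
\bibitem{FourLine} H.~Sun, ``Capacity meets the four subspace problem: Distributed linear computation and the cross-ratio,'' arXiv:2610.42023, 2026.
\bibitem{Sun} H.~Sun, ``Capacity of generic symmetric distributed linear computation: The geometry of relations,'' arXiv:2611.09636, 2026.
\bibitem{ConTamo} R.~Con and I.~Tamo, ``Nonlinear repair of Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{Christ} M.~Christ, ``The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete Abelian groups,'' preprint, 2013.
\bibitem{LauNair} C.~W. Lau and C.~Nair, ``An entropic inequality in finite Abelian groups analogous to the unified Brascamp--Lieb inequality and the entropy power inequality,'' in \emph{Proc. IEEE ISIT}, 2024.
\bibitem{GuEffros} W.~Gu and M.~Effros, ``A strong converse for a collection of network source coding problems,'' in \emph{Proc. IEEE ISIT}, 2009.
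\bibitem{HKKP} F.~Haiden, L.~Katzarkov, M.~Kontsevich, and P.~Pandit, ``Semistability, modular lattices, and iterated logarithms,'' arXiv:1706.01073, 2017.
\bibitem{GGMT1} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, 2025.
\bibitem{GGMT2} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``Marton's conjecture in abelian groups with bounded torsion,'' arXiv:2404.02244, 2024.
\bibitem{Petridis} G.~Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' \emph{Combinatorica}, vol.~32, 2012.
\bibitem{Lecouvey} C.~Lecouvey, ``Pl\"unnecke and Kneser type theorems for dimension estimates,'' \emph{Combinatorica}, vol.~34, 2014.
\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{Motahari} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
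\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley, ``Affine Mirkovi\'c--Vilonen polytopes,'' \emph{Publ. Math. IH\'ES}, vol.~120, 2014.
\bibitem{Schofield} A.~Schofield, ``General representations of quivers,'' \emph{Proc. London Math. Soc.}, vol.~65, pp.~46--64, 1992.
\bibitem{CB} W.~Crawley-Boevey, ``Subrepresentations of general representations of quivers,'' \emph{Bull. London Math. Soc.}, vol.~28, pp.~363--366, 1996.
\bibitem{BreslerTse} G.~Bresler and D.~N.~C. Tse, ``3 user interference channel: Degrees of freedom as a function of channel diversity,'' in \emph{Proc. Allerton Conf.}, 2009.
\bibitem{LiOzgur} C.~T. Li and A.~\"Ozg\"ur, ``Channel diversity needed for vector space interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{Gabidulin} E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl. Inf. Transm.}, vol.~21, 1985.
\bibitem{Birkhoff} G.~Birkhoff, \emph{Lattice Theory}, 3rd ed. American Mathematical Society, 1967.
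\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, rev. ed. American Mathematical Society, 2001.
\end{thebibliography}
\end{document}
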